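\documentclass{amsart}

\usepackage{amssymb, mathrsfs, amscd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\newcommand{\fg}{\mathfrak{g}}
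\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\Fl}{\mathcal{F}\ell}
\newcommand{\la}{\mathrm{la}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\scc}{\mathrm{sc}}
\newcommand{\ket}{\text{\rm k\'et}}
\newcommand{\proket}{\text{\rm prok\'et}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[A short proof of the Lan--Pan vanishing theorem]{A short proof of the Lan--Pan vanishing theorem for completed cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    Lan and Pan proved that sufficiently regular infinitesimal characters do not occur below the middle degree in the locally analytic completed cohomology of a Shimura variety.  We give a shorter proof, which uses Artin's vanishing theorem instead of Bhatt's almost Kodaira vanishing theorem, and which needs no case analysis, no computer, and no reduction to simply-connected groups.
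\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Main result}\label{sec-main}

Fix a prime $p$ and a completed algebraic closure $C$ of $\bQ_p$.  For a Shimura datum $(\rG, \mathsf{X})$ of complex dimension $d$ and an open compact subgroup $K^p \subset \rG(\mathbb{A}^{\infty, p})$, Emerton's completed cohomology \cite{Eme} is
\[
    \tilde{H}^i = \varprojlim_n \varinjlim_{K_p} H^i(\mathrm{Sh}_{K^p K_p}(\bC), \bZ / p^n).
\]
Write $\tilde{H}_C^{i, \la}$ for the space of $\rG(\bQ_p)$-locally analytic vectors in $\tilde{H}^i \widehat{\otimes}_{\bZ_p} C$.  It is zero for $i > d$, by \cite{RC}.  For $i < d$ it need not be zero, but Lan and Pan \cite{LP} showed that only special infinitesimal characters can occur in it.  Our purpose is to give a simpler proof of their theorem.

We first recall the statement.  Choose an isomorphism $\iota: \bC \to C$.  The Hodge cocharacter $\mu_h$ then decomposes $\fg = \Lie \rG_C$ as $\fn^{\mathrm{std}} \oplus \fm \oplus \fn$.  Signs are as in \cite{LP}, so the automorphic vector bundle attached to $\fn^\vee$ is the cotangent bundle.  Let $\fh \subset \fm$ be a Cartan subalgebra, $\Phi_\fn$ the set of roots in $\fn$, and $\rho_\fn$ their half-sum.  We identify the centers of the enveloping algebras with rings of Weyl group invariants:
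\begin{equation}\label{eq-HC}
    Z(\fg) = C[\fh^*]^{\rW_\fg} \subset C[\fh^*]^{\rW_\fm} = Z(\fm).
\end{equation}
Here evaluation at $\lambda \in \fh^*$ is the infinitesimal character with Harish-Chandra parameter $\lambda$ for $\fg$, and with parameter $\lambda + \rho_\fn$ for $\fm$.  The action of $Z(\fg)$ on $\tilde{H}_C^{i, \la}$ extends to $Z(\fm)$; see Section \ref{sec-hor}.

For a root $\alpha$, put $e_\alpha = 2$ if its simple factor contains a longer root, and $e_\alpha = 1$ otherwise.  Consider
\begin{equation}\label{eq-b}
    b(\lambda) = \prod_{\beta \in \Phi_\fn} \; \prod_{j = 1}^{e_\beta} \bigl(\langle \lambda, \beta^\vee \rangle + j\bigr) \; \in Z(\fm).
\end{equation}
A character of $Z(\fm)$ or of $Z(\fg)$ is called \emph{$\mu_h^\iota$-sufficiently regular} if $b$ has no zero on the corresponding Weyl group orbit.  The linear factors of $b$ are pairwise non-proportional, so the remaining characters are cut out by the radical ideals
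\[
    \cI_\fm^\iota = b Z(\fm) \qquad \text{and} \qquad \cI^\iota = Z(\fg) \cap b Z(\fm).
\]
These are the notions of \cite[Defs.~5.1.5 and 5.1.8]{LP}.

\begin{theorem}[{\cite[Thm.~6.1.3]{LP}}]\label{thm-main}
    There is an $n > 0$ such that $(\cI_\fm^\iota)^n$, and hence $(\cI^\iota)^n$, annihilates $\tilde{H}_C^{< d, \la}$.  In particular, the isotypic part of $\tilde{H}_C^{< d, \la}$ for any $\mu_h^\iota$-sufficiently regular character of $Z(\fm)$ or $Z(\fg)$ is zero.
\end{theorem}

The versions that do not mention a particular $\iota$ are formal consequences.

\begin{corollary}[{\cite[Thm.~1.1.2 and Cor.~6.1.4]{LP}}]\label{cor-main}
    Each of the following ideals has a power that annihilates $\tilde{H}_C^{< d, \la}$.
    \begin{enumerate}
        \item\label{cor-main-1} The ideal $\cI \subset Z(\fg)$ of functions that vanish at every $\lambda$ satisfying $\langle \lambda, \alpha^\vee \rangle \in \{ 1, e_\alpha \}$ for some root $\alpha$.
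        \item\label{cor-main-2} The ideal of central elements of $U(\Lie \rG)$ that are killed by every character of $Z(\fg)$ which is $\mu_h^\iota$-sufficiently regular for no $\iota$.
    \end{enumerate}
\end{corollary}

\begin{remark}
    No result of \cite{LP} is used below.  Apart from classical theorems, we rely on the foundations of log adic spaces \cite{DLLZ} and on the geometric Sen theory of Pan \cite{Pan22} and Rodr\'{\i}guez Camargo \cite{RC}.  Both are also inputs to \cite{LP}, and the latter is needed even to define the action of $Z(\fm)$.  The sequel \cite{Pan26} refines the theorem for Hilbert modular varieties, and takes its Kodaira-type vanishing from \cite{LP}.
\end{remark}

\subsection{Overview of the proof}

The overall plan is that of Lan and Pan.  One realizes $\tilde{H}_C^{i, \la}$ as the cohomology of a sheaf $\cO^\la$ at infinite level.  One proves a Kodaira-type vanishing theorem for its twist by the inverse of a positive line bundle $\cL$.  One then removes the twist by the translation argument of Beilinson--Bernstein \cite{BB}.  We simplify this plan in three places.

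Firstly, the vanishing theorem in \cite{LP} is deduced, by means of integral models and Bloch--Gieseker coverings, from Bhatt's almost Kodaira vanishing theorem for perverse sheaves \cite[Sec.~11.2]{Bhatt}.  We prove what is needed directly.  If $\cL^m = \cO(D)$, then an $m$-th root of the equation of $D$ maps $\cL^{-1}$ to a rank one local system ramified along $D$.  Once $D$ is added to the log structure, a toric computation shows that this map is an isomorphism on cohomology.  The cohomology of the local system vanishes below degree $d$, by the primitive comparison theorem and Artin's theorem.  Finally, a \v{C}ech complex for several divisors $D$ with empty intersection undoes the change of log structure.

Deducing Kodaira vanishing from the topology of cyclic covers is a classical idea; see Ramanujam \cite{Ram}, Koll\'ar \cite{Kol}, and Esnault--Viehweg \cite{EV}.  A $p$-adic proof of Kodaira--Akizuki--Nakano vanishing, with coefficients of finite rank, is in \cite{DLLZ-RH}.  For our coefficients of infinite rank, the role of Hodge theory is played by the toric computation, which is in the style of \cite[Sec.~5]{Sch}.

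Secondly, our argument only asks that a \emph{power} of $\cL$ be algebraic.  So $\cL$ need not be an automorphic line bundle, and all Shimura data can be treated at once.  The passage to a simply-connected derived group in \cite[Sec.~6.2]{LP}, with its comparisons of towers and period maps, becomes unnecessary.

Thirdly, the translation argument needs a fact about Weyl groups, which is verified type by type in \cite[Secs.~5.3--5.4]{LP}, by computer for $\mathrm{E}_6$ and $\mathrm{E}_7$.  The implication that is needed is a case of Jantzen's lemma on translation functors (see \cite[2.9]{Jan} and \cite[7.5]{Hum}), and we include a short uniform proof.

Section \ref{sec-kod} proves the vanishing theorem, and Section \ref{sec-Sh} applies it to Shimura varieties.  Section \ref{sec-trans} contains the translation argument, and Section \ref{sec-end} combines the two.

\subsection*{Notation and conventions}

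Almost mathematics refers to the maximal ideal of $\cO_C$.  For a complex $Q$, we write $Q / p^n$ for the cone of multiplication by $p^n$.  Fiber products of log adic spaces are taken in the fs category.

\section{Kodaira vanishing for Banach local systems}\label{sec-kod}

\subsection{Setup and statement}

Let $Y$ be a smooth projective variety over $C$ of pure dimension $d$, and $B \subset Y$ a normal crossings divisor.  We also write $Y$ for the associated adic space, with the log structure defined by $B$.  Let $X \to Y$ be finite Kummer \'etale.  The following facts hold in any such situation.
\begin{enumerate}[(F1)]
    \item Pullback of abelian sheaves from $X_\ket$ to $X_\proket$ preserves cohomology.  The log affinoid perfectoid objects $\widetilde{U} = \varprojlim U_k$ form a basis of $X_\proket$.  For these, $\Oh^+(\widetilde{U})$ is the $p$-adic completion of $\varinjlim \cO^+(U_k)$, and $R\Gamma(\widetilde{U}, \Oh^+ / p^n)$ is almost isomorphic to $\Oh^+(\widetilde{U}) / p^n$.  Extracting all roots of the coordinates of a toric chart gives such an object.  See \cite[Secs.~5.1, 5.3, 5.4, and 6.1]{DLLZ}.

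    \item Finite local systems on $Y_\ket$ are equivalent to finite \'etale local systems on the algebraic variety $Y - B$, compatibly with cohomology.  This is purity \cite[Thm.~4.6.1]{DLLZ}, combined with GAGA and \cite[Thm.~3.8.1]{Hub}.

    \item For a finite $\bZ / p^n$-local system $F$ on $X_\ket$, the map
        \[
            H^i(X_\ket, F) \otimes_{\bZ_p} \cO_C \to H^i(X_\ket, F \otimes_{\bZ_p} \cO^+)
        \]
        is an almost isomorphism.  This is the primitive comparison theorem \cite[Thm.~6.2.1]{DLLZ}, extended from $n = 1$ by d\'evissage.
\end{enumerate}

Let $\widetilde{X} \to X$ be a pro-finite Kummer \'etale torsor under a profinite group $K$.  Let $V$ be a continuous representation of $K$ on a $\bQ_p$-Banach space, with $K$-stable unit ball $V^\circ$.  A finite $K$-module $M$ defines a local system $\underline{M}$ on $X_\ket$.  Being a union of finite $K$-modules, $V^\circ / p^n$ defines a sheaf $\underline{V}_n$.  On $X_\proket$, put
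\[
    \Oh^+(V) = R\varprojlim_n \bigl(\underline{V}_n \otimes_{\bZ_p} \Oh^+\bigr) \qquad \text{and} \qquad \Oh(V) = \Oh^+(V)[1/p].
\]
Then $\Oh^+(V)$ is derived $p$-complete, and $\Oh^+(V) / p^n = \underline{V}_n \otimes \Oh^+$.  Applying (F1) to objects over $\widetilde{X}$ shows that $\Oh(V)$ is a sheaf, namely the usual completed tensor product of $\Oh$ with the local system attached to $V$.

\begin{theorem}\label{thm-kod}
    Let $f: Y \to \bP^N$ be a morphism that is quasi-finite on $Y - B$.  Let $\cL$ be an invertible $\Oh$-module on $X_\proket$ such that $\cL^m$ is isomorphic to the pullback of $f^* \cO(1)$, for some $m \geq 1$.  Suppose that an open subgroup of $K$ acts trivially on $V^\circ / p^3$.  Then
    \[
        H^i\bigl(X_\proket, \Oh(V) \otimes_{\Oh} \cL^{-1}\bigr) = 0 \qquad \text{for all $i < d$}.
    \]
\end{theorem}

\begin{remark}
    The corresponding result \cite[Cor.~2.2.5]{LP} has no hypothesis on $V^\circ / p^3$, but requires $\cL$ itself to be algebraic.  Our hypothesis holds for spaces of analytic functions, which is all we need.  We do not reprove Bhatt's integral theorem.
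\end{remark}

\subsection{Enlarging the boundary}

We start the proof with two preparations.  By composing $f$ with a Veronese embedding, we may assume that $m$ has a prime factor other than $p$.  Then $\zeta - 1$ is a unit in $\Lambda := \bZ_p[\mu_m] \subset \cO_C$, for every primitive $m$-th root of unity $\zeta$.

Next, the $m$-th roots in $\cL$ of a local generator of $f^* \cO(1)$ form a $\mu_m$-torsor, by the Kummer sequence for $\Oh^\times$.  By (F1), this torsor has sections locally on $X_\ket$.  The ratio of two such roots, for any two generators, has its $m$-th power in $\cO^\times$, and so lies in $\cO^\times$.  The roots therefore span a line bundle $L$ on $X_\ket$, with $L^m = f^* \cO(1)$ and $L \otimes \Oh = \cL$.

By Bertini's theorem, we can choose homogeneous coordinates $x_0, \ldots, x_N$ such that the divisors $D_r$ of the sections $f^* x_r$ are smooth, and $B + D_0 + \cdots + D_N$ is a reduced normal crossings divisor.  For $I \subset \{ 0, \ldots, N \}$, let $Y_I$ be $Y$ with the log structure defined by $B_I = B + \sum_{r \in I} D_r$, and let $X_I = X \times_Y Y_I$.  We pull back $\widetilde{X}$, $L$, and $\cL$ to $X_I$, and form $\Oh(V)$ there, without changing the notation.

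\begin{lemma}\label{lem-Cech}
    There is a first quadrant spectral sequence
    \[
        E_1^{a, i} = \bigoplus_{|I| = a + 1} H^i\bigl(X_{I, \proket}, \Oh(V) \otimes \cL^{-1}\bigr) \Rightarrow H^{a + i}\bigl(X_\proket, \Oh(V) \otimes \cL^{-1}\bigr).
    \]
\end{lemma}
\begin{proof}
    Let $\cF_I$ be the derived direct image of $\Oh(V) \otimes \cL^{-1}$ from $X_{I, \proket}$ to the analytic site of $Y$.  Pullback makes $(\cF_I)_I$ a cubical diagram.  Over $Y - D_r$, the spaces $X_I$ and $X_{I \cup \{ r \}}$ coincide, so all edges of the cube in the direction $r$ are isomorphisms there.  Since the open sets $Y - D_r$ cover $Y$, the total complex of the cube is acyclic.  Thus $\cF_\emptyset$ is the total complex of $(\cF_I)_{I \neq \emptyset}$, and we filter the latter by $|I|$.
\end{proof}

It therefore suffices to prove the vanishing on $X_I$ for nonempty $I$.  Fix such an $I$ and an element $r \in I$.  Write $D = D_r$, and view $s = f^* x_r$ as a section of $L^m$.

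\subsection{Replacing the line bundle with a local system}

Let $\cT$ be the sheaf on $X_{I, \ket}$ of sections $u$ of $L$ with $u^m = s$.  It has sections locally, because $D$ belongs to the boundary.  It is a $\mu_m$-torsor, because the objects of $X_{I, \ket}$ are normal and $s$ is generically nonzero on them.  Let $\Xi$ be the associated rank one $\Lambda$-local system of $\mu_m$-equivariant maps $\cT \to \Lambda$.  Put $\cN^+ = \Xi \otimes_\Lambda \Oh^+$ and $\cN = \cN^+[1/p]$.  Evaluating a linear form on the sections of $\cT$ gives a map
\[
    \tau: \cL^{-1} \to \cN,
\]
which is an isomorphism away from $D$.

\begin{proposition}\label{prop-twist}
    The map $\tau$ induces an isomorphism
    \[
        R\Gamma\bigl(X_{I, \proket}, \Oh(V) \otimes \cL^{-1}\bigr) \cong R\Gamma\bigl(X_{I, \proket}, \Oh(V) \otimes \cN\bigr).
    \]
\end{proposition}
\begin{proof}
    It suffices to cover each object of $X_\ket$ by objects $U$ such that $\tau$ induces an isomorphism on cohomology over $U_I = U \times_X X_I$.  This is automatic when $U$ does not meet $D$.  Near $D$, we can arrange the following:
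    \begin{itemize}
        \item $\underline{V}_3$ is constant on $U$;
        \item $U_I = S \times \bD$, where $S$ is a log affinoid with a toric chart, and $\bD$ is the closed unit disc with coordinate $T$ and log structure at $T = 0$;
        \item $L$ has a generator $e$ on $U$ with $s = T e^m$.
    \end{itemize}
    Indeed, first make $\underline{V}_3$ constant, using the hypothesis on $V$, and make $L$ trivial.  Then extract roots of local equations of $B$.  By Abhyankar's lemma \cite[Sec.~4.2]{DLLZ}, this makes $U$ smooth, with the reduced preimage of $B_I$ a normal crossings divisor; and $D$ stays reduced.  \'Etale locally, such a pair is the product of a smooth affinoid with a polydisc and its coordinate hyperplanes, by \cite[Thm.~1.18]{Kiehl} (see \cite[Ex.~2.3.17]{DLLZ}).  This gives $S \times \bD$, with $D = \{ T = 0 \}$.  Finally, the unit $s / (T e^m)$ becomes an $m$-th power after we pass to an \'etale cover of $S$ and shrink the disc, so it can be absorbed into $e$.

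    Let $\widetilde{U} \to U_I$ be the tower obtained by extracting all roots of $T$ and of the coordinates of $S$.  Its Galois group $\Gamma$ is abelian.  By (F1), $\Oh^+(\widetilde{U})$ is the $p$-adic completion of $\bigoplus_{a \in \bQ_{\geq 0}} R \, T^a$, where $R$ is the corresponding ring for $S$.  Fix an isomorphism $\epsilon: \bQ / \bZ \to \mu_\infty(C)$, and let $\gamma \in \Gamma$ be the element that fixes $R$ and sends $T^a$ to $\epsilon(a) T^a$.  Over $\widetilde{U}$, let $\phi$ be the generator of $\Xi$ that takes the value $1$ on the section $T^{1/m} e$ of $\cT$.  Then
    \[
        \gamma \phi = \epsilon(-1/m) \, \phi \qquad \text{and} \qquad \tau(e^{-1}) = T^{1/m} \phi.
    \]
    In particular, $\tau$ restricts to a map $\Oh^+ e^{-1} \to \cN^+$ over $U_I$.  Let $\mathcal{Q}$ be its cone, and put
    \[
        Q = R\Gamma\bigl(U_I, \Oh^+(V) \otimes^{\mathbb{L}}_{\Oh^+} \mathcal{Q}\bigr).
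    \]
    We must show that $Q[1/p] = 0$.

    By (F1), $R\Gamma(\widetilde{U}, \mathcal{Q} / p^3)$ is almost isomorphic to the $\Gamma$-module
    \[
        \bigoplus_{0 \leq a < 1/m} (R / p^3) \, T^a \phi.
    \]
    On the summand indexed by $a$, the element $\gamma$ acts by the root of unity $\epsilon(a - 1/m)$, which is \emph{not} $1$.  So the $\Gamma$-cohomology of this summand is killed by $\epsilon(a - 1/m) - 1$, which divides $p$.  By the Cartan--Leray spectral sequence, $p \, H^i(U_I, \mathcal{Q} / p^3)$ is almost zero, and so $p^2$ kills $H^i(U_I, \mathcal{Q} / p^3)$.  Since $\underline{V}_3$ is constant and free over $\bZ / p^3$, and $U_I$ is qcqs, $Q / p^3$ is a direct sum of copies of $R\Gamma(U_I, \mathcal{Q} / p^3)$.  Hence $p^2$ kills $H^i(Q / p^3)$ as well.

    Let $H = H^i(Q)$.  As $H / p^3 H$ injects into $H^i(Q / p^3)$, we obtain $p^2 H = p^3 H$; that is, $p^2 H$ is $p$-divisible.  But $Q$ is derived $p$-complete, so $\Hom(\bZ[1/p], H) = 0$.  It follows that $p^2 H = 0$.
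\end{proof}

\subsection{Artin vanishing}

\begin{lemma}\label{lem-Artin}
    For every finite $K$-module $M$ of $p$-power order, we have
    \[
        H^{< d}(X_{I, \ket}, \underline{M} \otimes_{\bZ_p} \Xi) = 0.
    \]
\end{lemma}
\begin{proof}
    Push the local system forward along the finite Kummer \'etale map $X_I \to Y_I$.  By (F2), we obtain a local system $F$ of finite $\Lambda$-modules on $Y^\circ = Y - B_I$ with the same cohomology.  By Poincar\'e duality, we must show that $H_c^{> d}(Y^\circ, F^\vee) = 0$, where $F^\vee$ is the Pontryagin dual.  We identify $C$ with $\bC$ and use the classical topology.

    Since $X \to Y$ and $\underline{M}$ are unramified along $D$, a small loop around $D$ acts on $F^\vee$ as multiplication by a primitive $m$-th root of unity $\zeta$.  Consider the inclusions
    \[
        Y^\circ \xrightarrow{j} Y - D \xrightarrow{k} Y.
    \]
    Near a point of $D$, the space $Y - D$ is the product of a punctured disc and a polydisc, and $j_! F^\vee$ is locally constant with monodromy $\zeta$ along the first factor.  As $\zeta - 1$ is a unit, its derived direct image on the polydisc is zero.  Therefore $k_! j_! F^\vee = R k_* j_! F^\vee$.

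    Now $f$ maps $Y - D$ properly onto the affine variety $A = f(Y) \cap \{ x_r \neq 0 \}$, so
    \[
        H_c^i(Y^\circ, F^\vee) = H^i(Y - D, j_! F^\vee) = H^i\bigl(A, R(f j)_! F^\vee\bigr).
    \]
    Since $f j$ is quasi-finite, $R(f j)_! F^\vee$ is a constructible sheaf placed in degree zero.  By Artin's theorem \cite[XIV, Cor.~3.2]{SGA4}, the cohomology of such a sheaf on the affine variety $A$ vanishes in degrees $i > d \geq \dim A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-kod}]
    By Lemma \ref{lem-Artin} and (F3), the cohomology of $\underline{M} \otimes_{\bZ_p} \Xi \otimes_{\bZ_p} \Oh^+$ on $X_{I, \proket}$ is almost zero in degrees $< d$.  Take the colimit over the finite submodules $M$ of $V^\circ / p^n$, take the derived limit over $n$, and invert $p$.  This gives
    \[
        H^{< d}\bigl(X_{I, \proket}, \Oh(V) \otimes_{\bZ_p} \Xi\bigr) = 0.
    \]
    As $C$ is a direct factor of $C \otimes_{\bZ_p} \Lambda$, the sheaf $\Oh(V) \otimes \cN$ is a direct summand of $\Oh(V) \otimes_{\bZ_p} \Xi$.  We conclude by Proposition \ref{prop-twist} and Lemma \ref{lem-Cech}.
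\end{proof}

\section{Locally analytic functions on towers of Shimura varieties}\label{sec-Sh}

\subsection{Results from geometric Sen theory}

Return to the setting of Section \ref{sec-main}, and choose $K_p$ with $K^p K_p$ neat.  Let $Y$ be a smooth projective toroidal compactification at this level, with normal crossings boundary $B$, viewed over $C$ via $\iota$.  Its normalizations in the higher levels at $p$ form a pro-finite Kummer \'etale torsor $X_\infty \to Y$ under a quotient $K_0$ of $K_p$ by a closed central subgroup.  For an open subgroup $K \subset K_0$, put $X_K = X_\infty / K$, and consider the projections
\[
    \pi_K: |X_\infty| = \varprojlim_{K'} |X_{K'}| \to |X_K| \qquad \text{and} \qquad \eta_K: X_{K, \proket} \to |X_K|.
\]
Let $\cO^\la$ be the sheaf on $|X_\infty|$ whose sections on a quasi-compact open set are the locally analytic vectors among the sections of $\Oh$.  It carries an action of $\fg$.

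Fix a uniform open normal subgroup $K_1$ of $K$.  Let $\sC_k$ be the Banach algebra of functions $K \to \bQ_p$ that are analytic on each coset of $K_1^{p^k}$, with $K$ acting by left translation.  On $X_{K, \proket}$, put $\cC_K = \varinjlim_k \Oh(\sC_k)$.

Let $\rG^\scc$ be the simply-connected cover of the derived group of $\rG$.  Let $\rP \subset \rG_C^\scc$ be the parabolic subgroup corresponding to $\fp = \fm \oplus \fn$, and $\Fl$ the associated adic flag variety.  A representation $E$ of $\rP$ defines a $\rG_C^\scc$-equivariant vector bundle $\cE$ on $\Fl$, whose fiber at the base point is $E$.  The Lie algebra $\fg$ acts on $\cE$, with its center acting by zero.  In particular, $\fn \subset \fp \subset \fg$ define subbundles $\fn^0 \subset \fp^0 \subset \fg^0 = \cO_{\Fl} \otimes_C \fg$.

\begin{theorem}[Rodr\'{\i}guez Camargo]\label{thm-RC}
    \leavevmode
    \begin{enumerate}
        \item\label{thm-RC-HT} There is a $K_0$-equivariant morphism of ringed sites
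            \[
                \pi_\HT: (X_{\infty, \proket}, \Oh) \to (\Fl, \cO_{\Fl}).
            \]
            If $E$ is trivial on the unipotent radical of $\rP$ and on the center of $\rG^\scc$, then $\pi_\HT^* \cE$ is equivariantly isomorphic to the pullback from $Y$ of the canonical extension of the automorphic vector bundle attached to $E$.

        \item\label{thm-RC-coh} There are $\fg$-equivariant isomorphisms $\tilde{H}_C^{i, \la} \cong H^i(|X_\infty|, \cO^\la)$.

        \item\label{thm-RC-push} For every open $K \subset K_0$, sending a locally analytic vector to its orbit map gives an isomorphism $\pi_{K, *} \cO^\la \cong R\eta_{K, *} \cC_K$.

        \item\label{thm-RC-n} The action of $\fg^0$ on $\cO^\la$, obtained by extending that of $\fg$ linearly over $\pi_\HT^{-1} \cO_{\Fl}$, is zero on $\fn^0$.
    \end{enumerate}
\end{theorem}

These are, in order, \cite[Thm.~4.2.1, Thm.~6.2.6, (6.23), and Cor.~6.2.13]{RC}.  The last statement makes sense because functions on affinoids in $\Fl$ are locally analytic vectors, so that $\cO^\la$ is a $\pi_\HT^{-1} \cO_{\Fl}$-algebra.  We omit $\pi_\HT^{-1}$ from now on, and write $\cE^\la = \cO^\la \otimes_{\cO_{\Fl}} \cE$.  The functor $E \mapsto \cE^\la$ is exact.

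\subsection{The action of the Levi subalgebra}\label{sec-hor}

Let $\cM$ be a sheaf of $\cO_{\Fl}$-modules on $|X_\infty|$, with an action of $\fg$ satisfying the Leibniz rule, and suppose that $\fn^0$ acts by zero.  Since $\fp^0$ kills $\cO_{\Fl}$, it acts $\cO_{\Fl}$-linearly on $\cM$, through $\fm^0 = \fp^0 / \fn^0$.  Elements of $Z(\fm)$ define invariant sections of the bundle of enveloping algebras $U(\fm^0)$.  So they act on $\cM$ by $\cO_{\Fl}$-linear operators commuting with $\fg$.  For $\cM = \cO^\la$, this defines the action of $Z(\fm)$ on $\tilde{H}_C^{i, \la}$ in Theorem \ref{thm-main}.

The next lemma is standard in localization theory.  For $\cO^\la$ it appears as \cite[Thm.~4.4.4]{LP}, where it is attributed to Rodr\'{\i}guez Camargo.

\begin{lemma}\label{lem-HC}
    The action of $z \in Z(\fg)$ on $\cM$ through $\fg$ equals the action of its image $z_\fm \in Z(\fm)$ under \eqref{eq-HC}.
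\end{lemma}
\begin{proof}
    Since $z$ is fixed by $\mu_h$, the Poincar\'e--Birkhoff--Witt theorem gives $z \in z' + \fn U(\fg)$ for a unique $z' \in Z(\fm)$.  Choose positive roots containing $\Phi_\fn$, with half-sum $\rho$.  A $\fg$-module of lowest weight $\lambda + \rho$ has Harish-Chandra parameter $\lambda$, and its $\fn$-coinvariants have parameter $\lambda + \rho_\fn$.  Hence $z' = z_\fm$.

    The action of $\cO_{\Fl} \otimes_C U(\fg)$ on $\cM$ factors through its quotient by $\fn^0 U(\fg)$.  This quotient is the equivariant bundle with fiber $U(\fg) / \fn U(\fg)$, and it contains $U(\fm^0)$.  The invariant sections $z$ and $z_\fm$ agree at the base point, and therefore everywhere.
\end{proof}

\subsection{Application of Kodaira vanishing}

Following \cite{Lan}, call a character of $\rP$ \emph{positive parallel} if, on each $\bQ$-simple factor of $\rG^\scc$, it is a positive rational multiple of the weight of $\det \fn^\vee$.  We use the following consequence of the theorems of Baily--Borel and Mumford \cite[Prop.~3.4]{Mum}, recorded in \cite[Lem.~3.2]{Lan}: the canonical extension of an automorphic line bundle of positive parallel weight has a positive power that is pulled back from an ample line bundle on the minimal compactification.

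\begin{proposition}\label{prop-zero}
    Let $\cL$ be the line bundle on $\Fl$ attached to a positive parallel character of $\rP$, and $V_0$ an algebraic representation of $\rG_C^\scc$.  Let $q$ be an equivariant map from $\cE = \cL^{-1} \otimes_C V_0$ to $\cO_{\Fl}$.  Then, for $i < d$, the induced map
    \[
        q: H^i(|X_\infty|, \cE^\la) \to H^i(|X_\infty|, \cO^\la)
    \]
    is zero.
\end{proposition}
\begin{proof}
    As $|X_\infty|$ is a cofiltered limit of spectral spaces, every abelian sheaf $\cF$ on it satisfies $H^i(|X_\infty|, \cF) = \varinjlim_K H^i(|X_K|, \pi_{K, *} \cF)$, by \cite[Tags 0EXJ and 09YP]{Stacks}.  So we may work at a level $K$, as small as we like.

    Since $\rG^\scc(\bQ_p) \to \rG^\ad(\bQ_p)$ is a local isomorphism, we may assume that $K \to \rG^\ad(\bQ_p)$ lifts to a continuous homomorphism $K \to \rG^\scc(\bQ_p)$.  Then $\cL$, $\cE$, and $q$ are $K$-equivariant.  Their pullbacks under $\pi_\HT$ descend to $\Oh$-modules $\widehat{\cL}$ and $\widehat{\cE}$ on $X_{K, \proket}$, and to a map $\widehat{\cE} \to \Oh$.  Sections of $\cE^\la$ are locally analytic vectors in $\pi_\HT^* \cE$, so orbit maps give a commutative diagram
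    \[
    \begin{CD}
        H^i(|X_K|, \pi_{K, *} \cE^\la) @>{q}>> H^i(|X_K|, \pi_{K, *} \cO^\la) \\
        @VVV @VV{\cong}V \\
        H^i(X_{K, \proket}, \cC_K \otimes \widehat{\cE}) @>{q}>> H^i(X_{K, \proket}, \cC_K).
    \end{CD}
    \]
    The right vertical map is an isomorphism by Theorem \ref{thm-RC}(\ref{thm-RC-push}).  It remains to show that the lower left group is zero.

    Replacing a locally analytic function $F: K \to V_0$ with $g \mapsto g^{-1} F(g)$ identifies $\cC_K \otimes \widehat{\cE}$ with a direct sum of $\dim V_0$ copies of $\cC_K \otimes \widehat{\cL}^{-1}$.  Cohomology on $X_{K, \proket}$ commutes with filtered colimits.  So it suffices to check that Theorem \ref{thm-kod} applies to $X_K \to Y$, the line bundle $\widehat{\cL}$, and $V = \sC_k$.

    For sufficiently divisible $m$, the character defining $\cL^m$ is trivial on the center of $\rG^\scc$.  By Theorem \ref{thm-RC}(\ref{thm-RC-HT}) and the fact recalled above, we may then assume that $\widehat{\cL}^m$ is the pullback of $\cO(1)$ under a map $f: Y \to \bP^N$ that comes from an embedding of the minimal compactification.  This $f$ is an immersion on $Y - B$.  Finally, $\sC_k^\circ / p^3$ is a finitely generated ring, on which $K$ acts by automorphisms with open stabilizers.  Hence an open subgroup of $K$ acts trivially on it.
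\end{proof}

\section{The translation argument}\label{sec-trans}

\subsection{A lemma on weights}\label{sec-wt}

Give the real span of the roots the $\rW_\fg$-invariant inner product for which the long roots of each simple factor have squared length $2$.  As $\fn^{\mathrm{std}} \oplus \fm \oplus \fn$ is a grading of $\fg$, there is a vector $\varpi$ in this span with $(\varpi, \alpha) = -1$, $0$, and $1$ for the roots $\alpha$ in $\fn^{\mathrm{std}}$, $\fm$, and $\fn$, respectively.  Type $\mathrm{G}_2$ admits no nontrivial grading of this kind, so
\begin{equation}\label{eq-varpi}
    \langle \varpi, \beta^\vee \rangle = 2 / (\beta, \beta) = e_\beta \qquad \text{for all $\beta \in \Phi_\fn$}.
\end{equation}
Thus $\varpi$ is an integral weight orthogonal to the roots of $\fm$, and it defines a character $C_\varpi$ of $\rP$.

The character $-\varpi$ is positive parallel.  Indeed, summing over all roots gives $\sum_\alpha (\varpi, \alpha) \alpha = 4 \rho_\fn$.  On each simple factor, the $\rW_\fg$-equivariant map $x \mapsto \sum_\alpha (x, \alpha) \alpha$ is multiplication by a positive rational number that depends only on the type.  This number is therefore the same on all simple factors belonging to one $\bQ$-simple factor, while $\det \fn^\vee$ has weight $-2 \rho_\fn$.

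Let $V_0$ be the irreducible representation of $\rG_C^\scc$ with extremal weight $-\varpi$.  Its $\fn$-coinvariants are $C_{-\varpi}$.  So there is an exact sequence of representations of $\rP$
\begin{equation}\label{eq-seq}
    0 \to E' \to E = V_0 \otimes C_\varpi \xrightarrow{q} C \to 0,
\end{equation}
and the weights of $E'$ are nonzero elements of the root lattice.

\begin{lemma}[Jantzen]\label{lem-Jantzen}
    Let $\lambda \in \fh^*$ satisfy $b(\lambda) \neq 0$.  Then $\lambda + \nu \notin \rW_\fg \lambda$ for every weight $\nu$ of $E'$.
\end{lemma}
\begin{proof}
    Suppose that $w \lambda = \lambda + \nu$.  The center of $\fg$ plays no role, so we may write $\lambda$ in the basis of fundamental weights.  Apply to its coordinates an injective $\bQ$-linear map, from the $\bQ$-span of $1$ and these coordinates to $\bR$, that sends $1$ to $1$.  This preserves both the equation and the condition $b(\lambda) \neq 0$.  So we may assume that $\lambda$ is real.

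    Let $\Phi_\lambda$ be the system of roots $\alpha$ with $\langle \lambda, \alpha^\vee \rangle \in \bZ$.  The map $x \mapsto w x - \nu$ lies in the affine Weyl group with translations by the root lattice, and it fixes $\lambda$.  It is therefore a product of affine reflections fixing $\lambda$, by \cite[Ch.~V, \S 3.3]{Bou}.  Hence $w$ belongs to the Weyl group of $\Phi_\lambda$.

    Put $\xi = \lambda + \varpi$.  For $\alpha \in \Phi_\lambda$, the inequality $(\lambda, \alpha) < 0$ implies $(\xi, \alpha) < 0$.  This follows from \eqref{eq-varpi} and $b(\lambda) \neq 0$ if $\alpha \in \Phi_\fn$, and from $(\varpi, \alpha) \leq 0$ otherwise.  Replacing $\alpha$ with $-\alpha$, we get
    \begin{equation}\label{eq-sign}
        (\lambda, \alpha) > 0 \;\Longrightarrow\; (\xi, \alpha) > 0 \qquad \text{for all $\alpha \in \Phi_\lambda$}.
    \end{equation}
    Choose positive roots in $\Phi_\lambda$ for which $\lambda + \delta \xi$ is dominant for all small $\delta > 0$.  Then $\lambda$ is dominant, and so is $\xi$, by \eqref{eq-sign}.  Consequently $\lambda - w \lambda$ is a sum of positive roots of $\Phi_\lambda$.  At least one of them pairs positively with $\lambda$, since $(\lambda, \lambda - w \lambda) = |\nu|^2 / 2 > 0$.  By \eqref{eq-sign}, $(\xi, \lambda - w \lambda) > 0$.  Hence
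    \[
        |\nu - \varpi|^2 = |w \lambda - \xi|^2 = |\lambda - \xi|^2 + 2 (\xi, \lambda - w \lambda) > |\varpi|^2.
    \]
    But $\nu - \varpi$ is a weight of $V_0$, and no weight of $V_0$ is longer than the extremal weight $-\varpi$.  This is a contradiction.
\end{proof}

\subsection{A splitting up to a power of \texorpdfstring{$b$}{b}}

What follows is the argument of \cite[Sec.~5.2]{LP}, arranged so as to produce a map of sheaves.  For $a \in Z(\fm)$ and a finite-dimensional representation $N$ of the Levi quotient of $\rP$, put
\[
    F_{a, N}(t) = \prod_\nu \bigl(t - a(\lambda + \nu)\bigr) \in Z(\fm)[t].
\]
Here $\nu$ runs over the weights of $N$ with multiplicity, and the coefficients are viewed as functions of $\lambda$.  Let $\Delta: U(\fm) \to U(\fm) \otimes \End(N)$ be induced by the coproduct.  Kostant's identity (see \cite[Thm.~5.1]{Kos} and \cite[Thm.~2.5]{BG}) states that
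\begin{equation}\label{eq-Kostant}
    F_{a, N}(\Delta a) = 0 \quad \text{in $U(\fm) \otimes \End(N)$},
\end{equation}
with the coefficients placed in the first factor.  (The tensor product of $N$ with the Verma module of parameter $\lambda$ is filtered by Verma modules of parameters $\lambda + \nu$, and no nonzero element of $U(\fm)$ kills all Verma modules.)

\begin{proposition}\label{prop-split}
    Let $q: \cE^\la \to \cO^\la$ be induced by \eqref{eq-seq}.  There are an integer $n > 0$ and a morphism of sheaves of $C$-vector spaces $\sigma: \cO^\la \to \cE^\la$ such that $q \circ \sigma = b^n$.
\end{proposition}
\begin{proof}
    The elements of $Z(\fm)$ whose action on $\cO^\la$ factors through $q$ form an ideal $J$.  By the Nullstellensatz, it suffices to find, for each $\lambda$ with $b(\lambda) \neq 0$, an element of $J$ that does not vanish at $\lambda$.

    On $\cE^\la = \cO^\la \otimes \cE$, let $\fg$ act diagonally, and let $Z(\fm)$ act on the first factor.  These two actions commute, and they are functorial in the representation of $\rP$.  Filter $E'$ by subrepresentations whose graded pieces $E_1, \ldots, E_l$ are killed by $\fn$.  Let $z \in Z(\fg)$.  Since $\fn^0$ kills $\cE_k^\la$, Lemma \ref{lem-HC} shows that $z$ acts on $\cE_k^\la$ through the invariant section of $U(\fm^0) \otimes \mathcal{E}nd(\cE_k)$ defined by $\Delta z_\fm$.  By \eqref{eq-Kostant}, the operator $F_{z_\fm, E_k}(z)$ is zero on $\cE_k^\la$.

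    It follows that the endomorphism $\prod_k F_{z_\fm, E_k}(z)$ of $\cE^\la$ kills the kernel of $q$.  It therefore has the form $\sigma_z \circ q$, for a morphism $\sigma_z: \cO^\la \to \cE^\la$.  On the quotient $\cO^\la$, where $z$ acts as $z_\fm$, it induces $q \circ \sigma_z = c_z$, where $c_z \in Z(\fm)$ is given by
    \[
        c_z(\lambda) = \prod_\nu \bigl(z(\lambda) - z(\lambda + \nu)\bigr),
    \]
    with $\nu$ running over the weights of $E'$.  Thus $c_z \in J$.  If $b(\lambda) \neq 0$, then Lemma \ref{lem-Jantzen} lets us choose $z \in C[\fh^*]^{\rW_\fg}$ with $z(\lambda) = 1$ and $z(\lambda + \nu) = 0$ for all these $\nu$.  For this choice, $c_z(\lambda) = 1$.
\end{proof}

\section{Vanishing below the middle degree}\label{sec-end}

\begin{proof}[Proof of Theorem \ref{thm-main}]
    Let $i < d$.  By Theorem \ref{thm-RC}(\ref{thm-RC-coh}) and Proposition \ref{prop-split}, the action of $b^n$ on $\tilde{H}_C^{i, \la}$ is the composition
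    \[
        H^i(|X_\infty|, \cO^\la) \xrightarrow{\sigma} H^i(|X_\infty|, \cE^\la) \xrightarrow{q} H^i(|X_\infty|, \cO^\la).
    \]
    Here $\cE = \cL^{-1} \otimes V_0$, where $\cL$ is attached to the positive parallel character $-\varpi$.  So the second map is zero, by Proposition \ref{prop-zero}.  This proves the assertion for $\cI_\fm^\iota = b Z(\fm)$, and the one for $\cI^\iota$ follows from Lemma \ref{lem-HC}.  Finally, the zeros of $b$ have closed image in the spectra of $Z(\fm)$ and $Z(\fg)$.  So a $\mu_h^\iota$-sufficiently regular character is nonzero on some element of the relevant ideal, and its isotypic part must vanish.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
    Let $\mathfrak{a} \subset Z(\fg)$ be the radical of the annihilator of $\tilde{H}_C^{< d, \la}$.  It does not depend on $\iota$, and it contains every $\cI^\iota$, by Theorem \ref{thm-main}.  Each zero of $b$ satisfies the condition in (\ref{cor-main-1}), with $\alpha = -\beta$ for some $\beta \in \Phi_\fn$.  Hence $\cI \subset \cI^\iota \subset \mathfrak{a}$.  The ideal in (\ref{cor-main-2}) vanishes on the common zero locus of all the $\cI^\iota$, so it also lies in $\mathfrak{a}$, by the Nullstellensatz.  Since $Z(\fg)$ is noetherian, a power of $\mathfrak{a}$ annihilates $\tilde{H}_C^{< d, \la}$.
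\end{proof}

\end{document}
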